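\documentclass[11pt,prd,onecolumn,amsmath,amssymb,aps,nofootinbib]{revtex4-1}
\renewcommand{\vec}[1]{\mathbf{#1}}
\def\GeV{\mathrm{GeV}}

\begin{document}

\title{Measuring Masses in Semi-Invisible Final States with Arbitrary Undetected Radiation at Electron-Positron Colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The masses in $e^+e^-\to Y\bar Y\to abN\bar N$, where $N$ is invisible, can be measured by asking which trial masses make the kinematic equations solvable. The variables built on this idea assume that only $N$ and $\bar N$ escape, and their endpoints are violated by initial state radiation, beamstrahlung, and radiative decays. In this work, we solve the problem with arbitrary undetected momentum, in production and in both decays, for visible systems of any mass. The solvable region is obtained in closed form, and no smaller region is valid for all radiation. Its boundary defines new variables with exact endpoints, which determine $m_Y$ and $m_N$ without a model of the radiation spectrum. For scalar pairs, we derive their distribution analytically. A fraction of order $\sqrt h$ of the non-radiative events lies within a relative distance $h$ of the new boundary, compared with order $h$ for the lepton energy endpoints. We also give finite-sample error bounds and extend them to detector errors and backgrounds.
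\end{abstract}

\maketitle

\section{Introduction}

Many extensions of the Standard Model explain dark matter by a neutral particle $N$ that a discrete symmetry keeps stable. The same symmetry forces its heavier partners $Y$ to be produced in pairs, so that every collider event loses at least two particles. If such events are found, $m_Y$ and $m_N$ will be needed before the underlying model can be identified. Numerous techniques have been developed for this purpose (see Ref.~\cite{review} for a review), including $M_{T2}$~\cite{mt2}, allowed mass regions and their kinks~\cite{ChengHan,crease}, and phase space singularities~\cite{Kim,focus}.

At $e^+e^-$ colliders, the standard method for $e^+e^-\to Y\bar Y\to abN\bar N$ uses the endpoints of the energy spectra of $a$ and $b$. Initial state radiation (ISR) and beamstrahlung do not move these endpoints~\cite{JLC}. However, the method ignores the correlation between $a$ and $b$, and few events lie near an endpoint. The correlation is exploited by the minimum mass variable~\cite{FF}, by kinematic cusps~\cite{cusp}, and most fully by the solvable region of each event on the $m_Y$-$m_N$ plane. This region was derived in Ref.~\cite{HL}, which introduced the variables $m_{Y,N}^{\rm max}$. It was studied further in Refs.~\cite{HL2,Yang,Bobrov}. Xiang, Bi, Yan, Yin, and Yu~\cite{Xiang} defined the variables $m_{Y,N}^{\rm edge}$ from its boundary. For smuon pairs at $\sqrt s=500~\GeV$ with $500~\mathrm{fb}^{-1}$, they found uncertainties of $0.3$--$1.5~\GeV$ at parton level and $0.5$--$1.7~\GeV$ with detector effects and backgrounds.

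These variables take the 4-momentum of the $Y\bar Y$ system as known, whereas some of it is always radiated. Ref.~\cite{HL} showed the resulting distortions and left their treatment open. In practice one relies on a simulation of the radiation, and the luminosity spectrum alone may require 19 parameters~\cite{CLIC}. Thus one has had to choose between endpoints that survive radiation and variables that use the full kinematics.

In this work, we obtain both properties at once. Our main result is a necessary and sufficient condition for solvability with arbitrary lost momentum, Eq.~\eqref{frame}, together with its closed forms, Eqs.~\eqref{emin} and \eqref{Mrad}. It also applies when the decays contain additional neutrinos. A finite part of the boundary used in Refs.~\cite{HL,Xiang} turns out to be immune to radiation, and this part is sufficient to fix both masses. We treat $Y$ as a narrow resonance. All results are analytical, and no simulation is performed.

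The plan of the paper is as follows. Sec.~\ref{sec:eq} reduces the kinematic equations to a family of inequalities. Sec.~\ref{sec:new} solves them and introduces the new variables. Sec.~\ref{sec:meas} treats the mass measurement and its precision, and Sec.~\ref{sec:con} contains our conclusions. The distribution of the variables is derived in the Appendix.

\section{Kinematic equations}
\label{sec:eq}

Let $q=(\sqrt s,\vec 0)$ be the nominal 4-momentum of the collision. For $i=a,b$, let $p_i=(E_i,\vec p_i)$ be the visible momenta, $m_i$ their masses, and $P_i$ the momenta of their parents. We assume $\vec p_a\times\vec p_b\neq0$ and $m_Y>m_i+m_N$. The closed forward light cone is denoted by $V$. Any set of lost particles has its total momentum in $V$, and any vector of $V$ can be carried by two photons. The kinematic equations are therefore
\begin{eqnarray}
&&q=P_a+P_b+K,\qquad K\in V,\label{cons}\\
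&&P_i^2=m_Y^2,\qquad P_i\in V,\label{shell}\\
&&(P_i-p_i)^2\geq m_N^2 .\label{decay}
\end{eqnarray}
Here $K$ collects all radiation before the decays, and the inequality allows each decay to contain unseen particles besides $N$. It is equivalent to
\begin{equation}
P_i\cdot p_i\leq m_YE_i^*,\qquad E_i^*\equiv\frac{m_Y^2+m_i^2-m_N^2}{2m_Y}.
\label{lin}
\end{equation}
The vector $P_i-p_i$ automatically has positive energy, since $P_i\cdot(P_i-p_i)>0$.

We call this the \emph{inclusive} case. For massless $a$ and $b$ we also consider the \emph{exclusive} case, where $K$ is arbitrary but \eqref{decay} is an equality. Refs.~\cite{HL,Xiang} impose both this equality and $K=0$.

Let us first see what goes wrong if $K$ is ignored. For massless $a$ and $b$, the non-radiative equations give $\vec P_a\cdot(\vec p_a+\vec p_b)=\sqrt s\,(E_a-E_b)/2$. Hence all their solutions obey
\begin{equation}
m_Y^2\leq\frac s4\left[1-\frac{(E_a-E_b)^2}{|\vec p_a+\vec p_b|^2}\right].
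\label{old}
\end{equation}
Now take any parents with $\vec K\neq0$, and let them emit $a$ and $b$ along opposite directions $\pm\vec e$ in two-body decays. Then $1/E_a-1/E_b\propto P_a^0-P_b^0+\vec K\cdot\vec e$, which is nonzero for almost every $\vec e$. The right-hand side of \eqref{old} tends to zero as this configuration is approached. Thus arbitrarily soft radiation can make the maximum and edge variables arbitrarily small, or undefined.

An acoplanarity cut does not remove the problem. Suppose that two parents of mass $175~\GeV$ are produced at rest at a nominal $\sqrt s=500~\GeV$. From Eq.~\eqref{G} below, the non-radiative equations then reject the true masses whenever the opening angle satisfies $\sin^2(\theta_{ab}/2)<3/17$.

In order to solve Eqs.~\eqref{cons}--\eqref{decay}, we consider an arbitrary Lorentz frame with 4-velocity $\lambda$ and ask how much energy each parent must have there. Define
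\begin{equation}
d_i(\lambda)=\begin{cases}\mathrm{arccosh}(\lambda\cdot p_i/m_i),&m_i>0,\\ \ln(\lambda\cdot p_i),&m_i=0,\end{cases}
\end{equation}
and let $t_i$ be the same expression with $\lambda\cdot p_i$ replaced by $E_i^*$. Condition \eqref{lin} says that $d_i\leq t_i$ in the rest frame of the parent. A boost changes $d_i$ by at most its own rapidity, with equality only for a boost along the line of motion of the particle. Therefore, if $S_i$ is the set of $P_i$ allowed by \eqref{shell} and \eqref{decay},
\begin{equation}
\min_{P_i\in S_i}\lambda\cdot P_i=m_Y\cosh\xi_i,\qquad
\xi_i=\begin{cases}\max(d_i(\lambda)-t_i,\,0)&\text{(inclusive)},\\ d_i(\lambda)-t_i&\text{(exclusive)}.\end{cases}
\label{xi}
\end{equation}
The minimum is reached only by the parent that moves along $p_i$ with rapidity $\xi_i$ in this frame. Since $\lambda\cdot K\geq0$, solvability requires
\begin{equation}
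\lambda\cdot q\geq m_Y(\cosh\xi_a+\cosh\xi_b)\qquad\text{for every frame }\lambda.
\label{frame}
\end{equation}

We now prove the converse. The sets $S_i$ are not convex, but the sets $S_i+V$ are. To see this, let $\bar P$ be a convex combination of points of $S_i$. It satisfies the linear condition \eqref{lin}, and $\bar P^2\geq m_Y^2$. In the inclusive case, $m_Y\bar P/\sqrt{\bar P^2}$ belongs to $S_i$. In the exclusive case, $\bar P-(\bar P^2-m_Y^2)\,p_i/(2m_YE_i^*)$ belongs to $S_i$. In either case $\bar P\in S_i+V$, so $S_i+V$ is the sum of $V$ and the convex hull of $S_i$.

The equations are solvable precisely when $q$ lies in the convex set $C=S_a+S_b+V$. This set is closed, because vectors of $V$ with a bounded sum are themselves bounded. If $q\notin C$, the separating hyperplane theorem~\cite{Rock} provides a vector $\lambda$ with
\begin{equation}
\lambda\cdot q<\inf_{X\in C}\lambda\cdot X .
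\end{equation}
As $C+V=C$, we must have $\lambda\in V$. Adding a small positive multiple of $q$ makes $\lambda$ timelike and preserves the strict inequality. After normalization, this $\lambda$ violates \eqref{frame}.

We conclude that \emph{the kinematic equations with arbitrary radiation are solvable if and only if the inequality \eqref{frame} holds.} No bound that is valid for all radiation can exclude any further trial masses. The same proof applies to any number of parents, with equal or unequal masses.

\section{New kinematic variables}
\label{sec:new}

\subsection{Visible systems of any mass}

We begin with the inclusive case. Keep $p_a$, $p_b$, and the trial masses fixed, and write $q=(2\epsilon,\vec 0)$. By \eqref{frame}, the equations are solvable for all beam energies $\epsilon\geq\epsilon_{\rm min}$, where
\begin{equation}
2\epsilon_{\rm min}=\sup_{|\vec u|<1}\,[\mathcal E_a(\lambda)+\mathcal E_b(\lambda)],\qquad
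\mathcal E_i(\lambda)\equiv\min_{P_i\in S_i}\lambda\cdot P_i,\qquad\lambda=(1,\vec u).
\label{dual}
\end{equation}
This quantity resembles the $\sqrt{\hat s}_{\rm min}$ variable of Ref.~\cite{smin}, but it includes the mass shells of the parents.

There are three simple lower bounds on $\epsilon_{\rm min}$. From $(q-P_a)^2=(P_b+K)^2\geq m_Y^2$ we get $\epsilon\geq P_a^0$, and likewise for $b$. Hence
\begin{equation}
\epsilon_{\rm min}\geq\epsilon_i\equiv m_Y\cosh\xi_i\big|_{\vec u=0}.
\label{ei}
\end{equation}
These two bounds are the usual energy endpoints.

For the third, note that $m_Y\cosh\xi_i-r_i\,\lambda\cdot p_i$ is bounded over all unit vectors $\lambda$, where $r_i=m_Y/(E_i^*+\sqrt{E_i^{*2}-m_i^2})$. Thus $\mathcal E_i$ extends continuously to $|\vec u|=1$, where it equals $r_i\,\lambda\cdot p_i$. Maximizing over this sphere gives
\begin{equation}
\epsilon_{\rm min}\geq\epsilon_0\equiv\frac12\left(r_aE_a+r_bE_b+|r_a\vec p_a+r_b\vec p_b|\right).
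\end{equation}

Suppose that $\epsilon_{\rm min}$ exceeds all three bounds. Then the supremum in \eqref{dual} is attained at a timelike $\lambda$. A solution at $\epsilon=\epsilon_{\rm min}$ must have $\lambda\cdot K=0$ and $\lambda\cdot P_i=\mathcal E_i(\lambda)$. In particular, $K=0$.

Furthermore, $\xi_a$ and $\xi_b$ are both positive in this frame. Indeed, choose $(\epsilon_a,\vec k)\in S_a$. Its mirror image $(\epsilon_a,-\vec k)$ is also on shell, so
\begin{equation}
2\epsilon_a=\lambda\cdot(\epsilon_a,\vec k)+\lambda\cdot(\epsilon_a,-\vec k)\geq\mathcal E_a(\lambda)+m_Y\sqrt{\lambda^2}.
\end{equation}
If $\xi_b=0$, the right-hand side would equal $2\epsilon_{\rm min}$, contrary to our supposition. The same argument applies to $\xi_a$.

Thus \eqref{lin} is saturated, and in the frame $\lambda$ each parent moves in the direction of its visible daughter, but more slowly. This means
\begin{equation}
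\lambda=\alpha_aP_a-x_ap_a=\alpha_bP_b-x_bp_b
\label{cert}
\end{equation}
with positive coefficients. Rescale $\lambda$ so that $\alpha_a+\alpha_b=1$, and write $P_{a,b}=(\epsilon,\pm\vec P)$. The second equality in \eqref{cert} is then equivalent to
\begin{equation}
\vec P=x_a\vec p_a-x_b\vec p_b,\qquad \alpha_{a,b}=\frac12\pm\frac{x_aE_a-x_bE_b}{2\epsilon},
\end{equation}
while the on-shell conditions read
\begin{equation}
\vec P\cdot\vec p_a=\epsilon E_a-m_YE_a^*,\qquad
\vec P\cdot\vec p_b=m_YE_b^*-\epsilon E_b,\qquad
|\vec P|^2=\epsilon^2-m_Y^2 .
\label{quad}
\end{equation}
The first two conditions make $x_a$ and $x_b$ linear functions of $\epsilon$. The third is then an equation of degree at most two, with a nonzero constant term. We call a root $\epsilon>0$ \emph{admissible} if $x_a,x_b\geq0$ and the vector \eqref{cert} is timelike with positive energy.

Conversely, every admissible root equals $\epsilon_{\rm min}$. It is itself a solution, and it has $\alpha_i>0$ because $\lambda+x_ip_i$ is future directed. Any $\tilde P_i\in S_i$ obeys $P_i\cdot\tilde P_i\geq m_Y^2$ and $p_i\cdot\tilde P_i\leq m_YE_i^*$. Hence $\lambda\cdot\tilde P_i\geq\lambda\cdot P_i$ by \eqref{cert}, and no solution has a lower beam energy.

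Therefore, \emph{the inclusive solvable region is exactly $\epsilon_{\rm min}(m_Y,m_N)\leq\sqrt s/2$, where}
\begin{equation}
\epsilon_{\rm min}=\begin{cases}\text{the admissible root of Eq.~\eqref{quad}},&\text{if there is one},\\ \max(\epsilon_0,\epsilon_a,\epsilon_b),&\text{otherwise}.\end{cases}
\label{emin}
\end{equation}
Eq.~\eqref{quad} describes the boundary of the non-radiative solvable region of Refs.~\cite{HL,Xiang}. The admissibility test thus selects a part of that boundary which radiation cannot cross.

\subsection{Massless visible particles}

When $m_a=m_b$ is fixed, we have $t_a=t_b\equiv t$, and it is convenient to use $t$ and $y\equiv\ln m_Y$ as the unknowns. In both the inclusive and exclusive cases, \eqref{frame} becomes
\begin{equation}
y\leq g(t)\equiv\inf_\lambda g_\lambda(t),\qquad g_\lambda(t)=\ln\frac{\lambda\cdot q}{\cosh\xi_a+\cosh\xi_b}.
\label{g}
\end{equation}
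Each $\cosh\xi_i$ is log-convex in $t$, and so is their sum. Thus $g_\lambda$ is concave, with slope $\tanh[(\xi_a+\xi_b)/2]$, and $g$ is concave as well.

We now calculate $g$ in the exclusive case, where $t=\ln E^*$. We label the particles so that $E_a\geq E_b$ and define
\begin{equation}
E=E_a+E_b,\quad D=E_a-E_b,\quad p=|\vec p_a+\vec p_b|,\quad M^2=E^2-p^2,\quad H=p^2-D^2 .
\end{equation}
Here $M$ is the invariant mass of $a$ and $b$, and $\sqrt H$ is their contralinear mass~\cite{Tovey}. In their rest frame we can write
\begin{equation}
p_{a,b}=\frac M2(1,\vec 0,\pm1),\quad q=\frac{\sqrt s}{M}(E,\sqrt H\,\vec e_0,-D),\quad
\lambda=\frac{(\cosh\chi,\sqrt{1-z}\,\vec e,-\sinh\chi)}{\sqrt z},
\end{equation}
where $\vec e_0$ and $\vec e$ are transverse unit vectors and $0<z\leq1$. Then $e^{\xi_{a,b}}=Me^{\pm\chi}/(2E^*\sqrt z)$, and
\begin{equation}
e^{g_\lambda}=\frac{2\sqrt sE^*}{M^2+4E^{*2}z}\left[E-D\tanh\chi-\sqrt{H(1-z)}\,\frac{\vec e\cdot\vec e_0}{\cosh\chi}\right].
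\end{equation}
By the Cauchy--Schwarz inequality, the infimum of the bracket over $\chi$ and $\vec e$ is $E-\rho$, with $\rho^2=D^2+H(1-z)$. Solvability is therefore equivalent to
\begin{equation}
m_Y\leq R(\rho)\equiv\frac{2\sqrt sE^*(E-\rho)}{M^2+4E^{*2}z},\qquad z=\frac{p^2-\rho^2}{H},\qquad\text{for all }D\leq\rho\leq p.
\label{R}
\end{equation}
The derivative of $R$ has the sign of $M^2[1-H/(4E^{*2})]-(E-\rho)^2$, which increases with $\rho$. So the minimum is unique, and \emph{the exclusive solvable region is exactly $m_Y\leq m^{\rm rad}(E^*)$, where}
\begin{equation}
m^{\rm rad}(E^*)=e^{g(t)}=R\big(\min[p,\max(D,\tilde\rho)]\big),\qquad
\tilde\rho=E-M\sqrt{\max\left(1-\frac{H}{4E^{*2}},0\right)} .
\label{Mrad}
\end{equation}
For $D<\tilde\rho<p$, this simplifies to $m^{\rm rad}=\sqrt sH/(4E^*\tilde\rho)$. The slope of the boundary is
\begin{equation}
v\equiv g'(t)=\frac{M^2-4E^{*2}z}{M^2+4E^{*2}z},
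\label{v}
\end{equation}
evaluated at the minimum. We regard $m^{\rm rad}$ and $v$ as the new edge variables.

Bounds that need no trial value of $E^*$ also follow. Multiply \eqref{R} by $(M^2+4E^{*2}z)/(2E^*)$ and compare the arithmetic and geometric means on the left. This gives $2m_YM\sqrt z\leq\sqrt s(E-\rho)$. If we first subtract $M^2$ from both sides and use $m_N^2=m_Y(m_Y-2E^*)$, we instead find $2m_NM\sqrt z\leq\sqrt s(E-\rho)-M^2$. Optimizing over $\rho$ yields
\begin{equation}
m_Y\leq F(E),\quad m_N\leq F\!\left(E-\frac{M^2}{\sqrt s}\right),\quad
F(X)=\frac{\sqrt s}{2M}\begin{cases}\sqrt{H(X^2-p^2)}/p,&p^2\geq DX,\\ X-D,&p^2<DX.\end{cases}
\label{F}
\end{equation}
The upper branch reproduces $m_Y^{\rm max}$ and $m_N^{\rm max}$ of Ref.~\cite{HL}. The lower branch is the correction that makes them valid for every $K$.

\subsection{Distribution near the edge}

An exact endpoint is useful only if events accumulate near it. Consider scalar parents with $K=0$, velocity $\beta$, and Lorentz factor $\gamma$. Evaluate the new variables at the true $E^*$, and set
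\begin{equation}
\delta=\ln\frac{m^{\rm rad}}{m_Y^{\rm true}},\quad\gamma'=\gamma e^{-\delta},\quad\beta'^2=1-\gamma'^{-2},\quad w=\gamma-\gamma',\quad T=2\gamma'(1+v)+w .
\end{equation}
For $\beta'\leq|v|<1$ and $w/T<\beta'^2/v^2$, the Appendix gives the exact probability density
\begin{equation}
\frac{d^2\mathcal P}{d\gamma'\,dv}=\frac{\gamma'(1+v)}{2\gamma\beta|v|\sqrt{wT}}\left(\frac{\beta'^2}{v^2}+\frac wT\right).
\label{dens}
\end{equation}
The inverse square root singularity of the projected phase space~\cite{Kim,focus} is thus present on the protected boundary. As $h\to0$, the fraction of events with $\delta\leq h$ and $\beta\leq\pm v<1$ behaves as
\begin{equation}
A_\pm\sqrt h,\qquad A_\pm=\frac{\beta}{\sqrt2}\int_\beta^1\frac{\sqrt{1\pm v}}{v^3}\,dv .
\label{A}
\end{equation}

For comparison, the energy endpoints impose $\epsilon_i\leq\sqrt s/2$, a boundary with slope $\pm\beta$. The energies are uniform between $\gamma E^*(1\mp\beta)$. Hence the fraction of events within the same distance $h$ of the upper or lower endpoint is only $(1\pm\beta)h/\beta^2$, to leading order. For the benchmark points below at $h=10^{-4}$, the fractions \eqref{A} are larger by factors between 6 and 17. The gain grows as $h^{-1/2}$.

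\section{Mass measurement with realistic considerations}
\label{sec:meas}

In this section, $(t_0,y_0)$ is the true mass point, and $\Delta t$ and $\Delta y$ are the deviations of the measured values from it.

\subsection{Mass measurement}

We first consider a pure signal sample. Following the idea of Refs.~\cite{ChengHan,HL2}, we intersect the solvable regions of all events and locate a corner. We choose a reference slope $v_0$ and a finite range of $t$ containing $t_0$. The measured point is the one that maximizes $y-v_0t$, subject to $y\leq g(t)$ for all events.

Suppose that the following two conditions hold, with $\sigma\geq0$ and $h,\ell>0$.
\begin{itemize}
\item[(i)] Every signal event has $g(t_0)\geq y_0-\sigma$.
\item[(ii)] Two events satisfy $g(t)\leq y_0+h+v_\pm(t-t_0)$ for all $t$, one with $v_+\geq v_0+\ell$ and the other with $v_-\leq v_0-\ell$.
\end{itemize}
By (i), the point $(t_0,y_0-\sigma)$ is allowed. Applying (ii) at the measured point, we obtain
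\begin{equation}
-\sigma\leq\Delta y-v_0\Delta t\leq h-\ell\,|\Delta t| .
\label{err}
\end{equation}
For a perfect detector, Sec.~\ref{sec:eq} guarantees (i) with $\sigma=0$, whatever the radiation, spins, matrix element, and selection cuts.

To verify (ii), take a pair with $K=0$. By boosting perpendicular to its axis, we can give both parents any common rapidity $\xi$ with $\tanh\xi>\beta$. Let each emit its visible daughter forward in this frame, with equality in \eqref{decay}. Then $g_\lambda(t_0)=y_0$ and $g_\lambda'(t_0)=\tanh\xi$. In the exclusive case, backward emission gives the slope $-\tanh\xi$.

Now $g$ lies below every tangent of $g_\lambda$, and these tangents depend continuously on the visible momenta. Events close enough to two such configurations, with slopes on either side of $v_0$, therefore satisfy (ii) with a fixed $\ell$ and any prescribed $h$. We may take $v_0=0$ in the exclusive case. In the inclusive case we need $\beta<v_0<1$, which requires only a rough lower limit on $m_Y$.

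It follows that \emph{both measured masses converge almost surely to the true ones, provided that every neighborhood of two such configurations has a nonzero accepted rate.} Nothing else about the radiation spectrum enters. This also covers decays such as $Y\to\ell\nu N$, for which the lepton spectrum has no lower endpoint.

\subsection{Detector effects and backgrounds}

From now on, $a$ and $b$ are massless. Suppose that their energies are measured within a factor $e^{\pm\sigma_E}$ and their directions within an angle $\sigma_\theta$. Suppose also that the beam energies exceed the nominal value by at most a factor $e^{\sigma_b}$.

For a parent with Lorentz factor $\gamma$, we have $|\partial_\theta\ln(1-\beta\cos\theta)|\leq\gamma\beta$. Hence $\ln(P_i\cdot p_i)$ is shifted by at most $\sigma_E+\gamma_{\rm max}\sigma_\theta$, where $\gamma_{\rm max}$ is the largest Lorentz factor of a parent. This is equivalent to a shift of $t_i$, which changes $\ln\cosh\xi_i$ by no more than its own size. The available energy in any frame is at most $e^{\sigma_b}\lambda\cdot q$. Therefore (i) holds with
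\begin{equation}
\sigma=\sigma_E+\gamma_{\rm max}\sigma_\theta+\sigma_b .
\end{equation}

Background events need not satisfy (i). To tolerate them, we count boundary curves, as in the focus point method~\cite{focus}. Choose slope intervals $I_-\subset[-1,v_0-\ell]$ and $I_+\subset[v_0+\ell,1]$ on which $|v|\geq v_{\rm min}>0$. Consider a square of side $L$ on the $t$-$y$ plane that contains the true point. We mark a point of the square if, for each interval, at least $k$ events have $|g(t)-y|\leq h$ and a right derivative $g'(t)$ in that interval. The measured point is a marked point that \emph{minimizes} $y-v_0t$, to within $h$.

Suppose that the true point is marked, and that the background alone never supplies $k$ events to a count. The first assumption gives $\Delta y-v_0\Delta t\leq h$. By the second, each count at the measured point contains a signal event. For that event, concavity and (i) give $-\sigma\leq\Delta y+h-v\Delta t$ with $v\in I_\pm$. Combining these inequalities,
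\begin{equation}
|\Delta y-v_0\Delta t|\leq h+\sigma,\qquad|\Delta t|\leq\frac{2h+\sigma}{\ell}.
\label{errb}
\end{equation}
Radiative signal events may produce other marked points, but (i) prevents them from spoiling this result.

It remains to bound the probability of a background cluster. Describe an event by $\tau=\ln E$ and by the variables $\Omega$ consisting of the two directions and $E_a/E_b$. Let
\begin{equation}
B=\int d\Omega\,\sup_\tau\frac{dn_{\rm bkg}}{d\Omega\,d\tau},
\end{equation}
where $n_{\rm bkg}$ is the expected number of selected background events. By \eqref{xi}, a change of $\tau$ simply translates $g$ along the $t$ axis.

Cover the square by cells of side $h$. The part of a concave curve that has slope in $I_\pm$ and lies in a horizontal band of height $3h$ has width at most $3h/v_{\rm min}$. At fixed $\Omega$, the events counted anywhere in one cell thus occupy a $\tau$ interval of length at most $4h/v_{\rm min}$. A Poisson variable of mean $\mu$ reaches $k$ with probability at most $\mu^k/k!$. Summing over the cells, \eqref{errb} fails with probability at most
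\begin{equation}
\Pr(\text{true point unmarked})+\frac{2}{k!}\left(1+\frac Lh\right)^2\left(\frac{4Bh}{v_{\rm min}}\right)^k .
\end{equation}
The first term is bounded by the Poisson probabilities of finding fewer than $k$ signal events in the two counts at the true point. Only an upper bound on $B$ is required, and the shape of the background may remain unknown.

\subsection{Measurement precision}

Finally, we evaluate \eqref{err} for scalar pairs in the exclusive case, with $v_0=0$, $\ell=\beta$, a perfect detector, and no background. We measure the radiated momentum by
\begin{equation}
\kappa=-\ln\left(1-\frac{K^0+|\vec K|}{\sqrt s}\right).
\end{equation}
Then $q-K-e^{-\kappa}q=(|\vec K|,-\vec K)\in V$. Consequently $g\leq g_K+\kappa$, where $g_K$ is defined by \eqref{g} with $q$ replaced by $q-K$.

In the rest frame of $q-K$, the event is non-radiative, with a Lorentz factor between $\gamma e^{-\kappa}$ and $\gamma$. Scalars decay isotropically, so the height $\delta$ and slope $v$ of $g_K$ follow \eqref{dens} for any production mechanism. The event provides a line of the kind needed in (ii) whenever $\delta+\kappa\leq h$ and $\pm v\geq\beta$. For the benchmark points of Ref.~\cite{Xiang} and $h\leq2\times10^{-3}$, the Appendix shows that this has conditional probability at least $0.9A_\pm\sqrt{h-\kappa}$.

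We need one assumption about the radiation. Let $n$ be the Born cross section times the luminosity. We assume that, for $x\leq2\times10^{-3}$, the expected number of pairs with $\kappa\leq x$ is at least $fn\,x^{1/8}$. At $\sqrt s=500~\GeV$, the ISR structure function~\cite{KF} has the exponent $(2\alpha/\pi)[\ln(s/m_e^2)-1]=0.124$ and corresponds to $f\simeq1$. Beamstrahlung reduces $f$. A lower bound on the selection efficiency of the events near the edge can also be absorbed into $f$.

The expected numbers of suitable events then obey
\begin{equation}
\nu_\pm\geq0.9\,fnA_\pm\int_0^h\sqrt{h-\kappa}\;d(\kappa^{1/8})
=0.9\,\frac{\Gamma(9/8)\Gamma(3/2)}{\Gamma(13/8)}\,fnA_\pm h^{5/8}\geq0.83\,fnA_\pm h^{5/8}.
\end{equation}
Therefore, \emph{with probability at least $1-e^{-\nu_+}-e^{-\nu_-}$,}
\begin{equation}
0\leq\Delta\ln m_Y\leq h-\beta\,|\Delta\ln E^*| .
\label{final}
\end{equation}
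To first order in $h$, this implies
\begin{equation}
\Delta m_Y\leq hm_Y,\qquad|\Delta m_N^2|\leq h\max\left(m_Y^2+m_N^2,\ \frac{m_Y^2-m_N^2}{\beta}\right).
\end{equation}

\begin{table}[!htb]
\centering
\setlength\tabcolsep{.7em}
\begin{tabular}{lccc}
\hline\hline
&BP1&BP2&BP3\\
\hline
True $(m_Y,m_N)$&$(135,45)$&$(175,115)$&$(175,155)$\\
$n$&29820&18025&18025\\
$(A_+,A_-)$&$(0.169,0.0341)$&$(0.328,0.0948)$&$(0.328,0.0948)$\\
\hline
$h$ for $f=1$&$1.3\times10^{-4}$&$6\times10^{-5}$&$6\times10^{-5}$\\
95\% error bounds&$(0.018,0.030)$&$(0.011,0.012)$&$(0.011,0.011)$\\
\hline
$h$ for $f=1/4$&$1.2\times10^{-3}$&$5.5\times10^{-4}$&$5.5\times10^{-4}$\\
95\% error bounds&$(0.17,0.28)$&$(0.10,0.11)$&$(0.10,0.10)$\\
\hline
Uncertainties in Ref.~\cite{Xiang}&$(0.8,1.5)$&$(0.3,0.3)$&$(0.3,0.4)$\\
\hline\hline
\end{tabular}
\caption{Simultaneous bounds on $(|\Delta m_Y|,|\Delta m_N|)$ from Eq.~\eqref{final}, for $\sqrt s=500~\GeV$ and $500~\mathrm{fb}^{-1}$, with a perfect detector and no background. Masses and errors are in GeV. The cross sections are taken from Ref.~\cite{Xiang}. The last row quotes its parton-level results without background.}
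\label{tab}
\end{table}

In Table~\ref{tab}, $h$ is chosen so that $\nu_->3.1$ and $\nu_+>10$, which gives a probability above 95\%. These bounds cover the bias as well as the fluctuation, and they include radiation in production. For $f=1$, they are 25 to 50 times smaller than the parton-level uncertainties of the edge variables of Ref.~\cite{Xiang}. For $f=1/4$, they are still smaller by factors of about 3 to 5.

\section{Conclusions and discussions}
\label{sec:con}

In this work, we determine the solvable region for semi-invisible pair production when any amount of momentum is lost in production or decay. Trial masses are allowed exactly when the collision energy suffices for the two parents in every Lorentz frame. Eq.~\eqref{emin} solves this condition for inclusive decays with visible systems of any mass, and Eq.~\eqref{Mrad} solves it for two-body decays to massless particles.

Unlike the maximum and edge variables, the new variables have endpoints that no radiation can violate. They contain the constraints from the energy endpoints, and their boundary is much more densely populated. Both masses follow from the corner of the common solvable region, with explicit error bounds.

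Our results have some limitations. The width of $Y$ is neglected. Table~\ref{tab} omits backgrounds, radiation in the decays, and detector resolution. We have also not calculated the efficiency of particular cuts near the edge, which may be lower than the average efficiency. A resolution of $\sigma\sim10^{-3}$ would contribute about $0.2~\GeV$ to the bounds and would dominate them for $f=1$. The table should therefore be read as the intrinsic precision of the method. A comparison with detector-level studies~\cite{cusp,CLIC} or with threshold scans requires a dedicated simulation.

Finally, Eq.~\eqref{frame} is covariant, so detected ISR photons can simply be subtracted from $q$. The same condition applies at muon colliders, and to exclusive production with tagged protons when some additional particles are missed.

\appendix

\section{Distribution of the new variables}

We use units with $E^*=1$ and write $\vec U=\vec P_a/m_Y$. For $K=0$, the kinematic equations are $|\vec U|^2=\gamma^2-1$, $\vec U\cdot\vec p_a=\gamma E_a-1$, and $\vec U\cdot\vec p_b=1-\gamma E_b$. Using $4E_aE_b=H+M^2$ and $4\vec p_a\cdot\vec p_b=H-M^2$, the Gram determinant of the three vectors gives
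\begin{equation}
G\equiv4[\vec U\cdot(\vec p_a\times\vec p_b)]^2=M^2(4-H)-(2E-\gamma H)^2 .
\label{G}
\end{equation}
The non-radiative equations are solvable if and only if the right-hand side is nonnegative.

Let $\theta_i$ be the decay angles relative to the flight directions, and let $\phi\in[0,\pi]$ be the relative azimuth. For scalars, $d\mathcal P=d\cos\theta_a\,d\cos\theta_b\,d\phi/(4\pi)$. We have $E_i=\gamma(1+\beta\cos\theta_i)$, and at fixed $\theta_i$,
\begin{equation}
\frac{\partial M^2}{\partial\phi}=2\sin\theta_a\sin\theta_b\sin\phi=\frac{\sqrt G}{\gamma\beta}.
\end{equation}
Adding the two orderings of $E_a$ and $E_b$, we obtain
\begin{equation}
d\mathcal P=\frac{dE\,dD\,dM^2}{4\pi\gamma\beta\sqrt G},\qquad D>0,\quad G>0.
\label{ps}
\end{equation}

Only events with $D<\tilde\rho<p$ contribute to the range $\beta'\leq|v|<1$. Indeed, $\tilde\rho\geq p$ gives $v=1$. If $\tilde\rho\leq D$, then $z=1$ and $2E_b<M$. In that case $\gamma'\sqrt{1-v^2}=M/(2E_b)>1$, which means $|v|<\beta'$.

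For $D<\tilde\rho<p$, put $c=\sqrt{1-H/4}$, so that $\tilde\rho=E-Mc=\gamma'H/2$. From $zH=E^2-M^2-\tilde\rho^2$ we find $z+M^2/4=\gamma'Mc$. Eq.~\eqref{v} then leads to
\begin{equation}
M=2\gamma'c(1+v),\qquad E=2\gamma'(1+c^2v),\qquad D=2\gamma'\sqrt{(1-c^2)(\beta'^2-c^2v^2)},
\end{equation}
and
\begin{equation}
z=\gamma'^2c^2(1-v^2),\qquad G=16(1-c^2)\,w\,(Tc^2-w).
\end{equation}
Conversely, for $\beta'\leq|v|<1$, each $c$ with $w/T<c^2<\beta'^2/v^2$ defines an allowed event with $0<z<1$.

At fixed $E$ and $M$, we have $|dD|=4c\,dc/D$. At fixed $c$, we have $|\partial(E,M)/\partial(\gamma',v)|=4\gamma'c(1-c^2)$. Substituting these into \eqref{ps},
\begin{equation}
d\mathcal P=\frac{2\gamma'(1+v)\,c^3\,dc\,d\gamma'\,dv}{\pi\gamma\beta\sqrt{w\,(Tc^2-w)(\beta'^2-c^2v^2)}} .
\end{equation}
Eq.~\eqref{dens} follows by setting $X=c^2$ and using
\begin{equation}
\int_{X_1}^{X_2}\frac{X\,dX}{\sqrt{(X-X_1)(X_2-X)}}=\frac\pi2(X_1+X_2).
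\end{equation}
At small $\delta$, the density in $(\delta,v)$ approaches $\beta\sqrt{1+v}/(2|v|^3\sqrt{2\delta})$, whose integral is \eqref{A}.

We finally derive the finite-$h$ bound used in Sec.~\ref{sec:meas}. Let $\beta_K\leq\beta$ be the parent velocity in the rest frame of $q-K$. After dropping the positive term $w/T$ in \eqref{dens}, the ratio of the density to the limiting form above is
\begin{equation}
e^{-\delta}\sqrt{\frac{\delta}{e^\delta-1}}\times\frac{\beta'^2}{\beta\beta_K}\times\left[1+\frac{e^\delta-1}{2(1+v)}\right]^{-1/2}.
\end{equation}
Take $\delta+\kappa\leq h\leq2\times10^{-3}$, so that $\beta'^2\geq1-e^{2h}/\gamma^2$, and restrict to $1+v\geq0.02$. The benchmark points have $\beta^2=0.7084$ or $0.51$. The condition $w/T<\beta'^2/v^2$ then holds, and the three factors exceed $0.997$, $0.996$, and $0.975$, respectively.

The restriction on $v$ removes less than $0.00201$ from the integral in $A_-$, whose value is $0.0574$ for BP1 and $0.188$ for BP2 and BP3. This loss is below $3.6\%$. The product of all these factors exceeds $0.9$, and integrating over $0<\delta<h-\kappa$ gives the bound $0.9A_\pm\sqrt{h-\kappa}$.

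\end{document}
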